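# A short proof of the Loke–Ma theorem on theta lifts of supercuspidal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loke and Ma described the theta correspondence between supercuspidal representations of a $p$-adic type I dual pair in terms of supercuspidal data. We give a short proof of their theorem, for all type I pairs and under their bound on $p$. We apply the moment map only to the leading term of the datum. One lattice coset and one averaging formula then embed the two Yu types in the Weil representation. The converse follows from the uniqueness of the cuspidal occurrence in a Witt tower.

## 1. Introduction

The theta correspondence between supercuspidal representations was described in depth zero by Pan [P], and for epipelagic representations by Loke, Ma and Savin [LMS]. Loke and Ma [LM] proved the general theorem for large $p$. Later work, such as [Z], uses their theorem as an input, and I know of no other proof.

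Their proof occupies [LM, §§6–9 and Appendix B]. It computes the stabilizer of a lattice coset at every level of Yu's tower of twisted Levi subgroups. It then compares Heisenberg–Weil representations, using a dimension count, an induction on the tower, and a case-by-case sign computation. A second induction combines the blocks of different depths. The converse needs a third induction and a generalization of Pan's description of Moy–Prasad fixed vectors in the Weil representation.

The theorem below is theirs. What is new is the proof, which uses none of these inductions and no result of [LM].

1. We solve the moment map equation $w^*w=\gamma$ for the *leading term* $\gamma$ of the datum. The stabilizer of $w$ then contains a diagonal copy of the centralizer of $\gamma$, where all the remaining levels of the tower lie.
2. We replace the usual lattice by a lattice $\Lambda$ adapted to $w$. The coset $w+\Lambda$ carries exactly the Heisenberg representation of the leading term, tensored with the depth zero Weil representation. The rest of the datum enters only as a matrix coefficient in formula (7). All blocks are treated together.
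3. The sign is computed by a uniform argument of Hilbert 90 type.
4. The converse is deduced from the direct statement.

The lattice models are due to Howe and Waldspurger [MVW, W]. Their use with moment maps, including the map $\iota$ of Lemma 2, comes from [LMS, LM]. The statement of Lemma 3 is the sign identity of [LM, §6.5]. Leading terms are the first step of Howe's factorization [H].

Section 2 contains definitions and standard facts. The proof is in §§3–6.

## 2. Definitions and statement

### 2.1. Dual pairs and filtrations

Let $F$ be a finite extension of $\mathbb Q_p$, $p>3$, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$, residue field $\mathfrak f$, and $\operatorname{val}(F^\times)=\mathbb Z$. Fix an additive character $\psi$ that is trivial on $\mathfrak p$ and nontrivial on $\mathfrak o$. Let $\chi$ be the quadratic character of $\mathfrak f^\times$.

Let $D$ be $F$, a quadratic extension, or the quaternion division algebra, with its standard involution. Let $\varpi_D$ be a uniformizer, and put $e_D=\operatorname{val}(p)/\operatorname{val}(\varpi_D)$. Let $V$ be $\epsilon$-Hermitian and $V'$ be $(-\epsilon)$-Hermitian over $D$. Put $G=U(V)$ and $G'=U(V')$, with Lie algebras $\mathfrak g$ and $\mathfrak g'$.

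Write $*$ for adjoints and $\operatorname{tr}$ for the reduced trace to $F$. Put $B(X_1,X_2)=\frac12\operatorname{tr}(X_1X_2)$. The symplectic space of the pair is
$$W=\operatorname{Hom}_D(V,V'),\qquad \langle u,v\rangle=\operatorname{tr}(u^*v),\qquad (g,g')u=g'ug^{-1}.$$
For $u\in W$ we have $u^{**}=-u$. For $Z=(X,X')\in\mathfrak g\oplus\mathfrak g'$,
$$\tfrac12\langle Zu,u\rangle=B(X,u^*u)-B(X',uu^*).\tag{1}$$

Points $x,x'$ of the buildings of $G,G'$ are self-dual lattice functions $(V_t)$, $(V'_t)$; see [BS]. For a subspace $A$ of $\operatorname{End}_D(V)$, $\operatorname{End}_D(V')$ or $W$, let $A_t$ consist of the elements that raise the filtration by at least $t$. Put $A_{t+}=\bigcup_{s>t}A_s$ and $\operatorname{gr}_tA=A_t/A_{t+}$. The dual $\Lambda^\sharp$ of an $\mathfrak o$-lattice $\Lambda$ consists of the vectors that pair with it into $\mathfrak p$. We have $W_t^\sharp=W_{(-t)+}$, and likewise for the endomorphism algebras with their trace forms.

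### 2.2. Weil representations

For a symplectic space $\mathbf a$ over $\mathfrak f$, let $S(\mathbf a)$ be its Heisenberg representation, with operators satisfying
$$T(a)T(b)=\psi(\tfrac12\langle a,b\rangle)\,T(a+b).$$
Let $\omega_{\mathbf a}$ be the Weil representation of $\mathrm{Sp}(\mathbf a)$ on $S(\mathbf a)$. It is unique because $p>3$. Hence orthogonal sums give tensor products, and negating the form gives the contragredient. If $g$ preserves two complementary Lagrangians, it acts on the functions on either one, say $\mathbf y$, by $f\mapsto\chi(\det g|\mathbf y)\,f\circ g^{-1}$; see [G].

Let $(T,\mathcal S)$ be the smooth Heisenberg representation of $W$, with its invariant inner product. The cover $\widetilde{\mathrm{Sp}}(W)$ consists of the pairs $(g,M)$ with $MT(u)M^{-1}=T(gu)$. It contains the twofold cover $\mathrm{Mp}(W)$ as the kernel of a character that equals $z^2$ on scalars. Tildes denote inverse images in $\widetilde{\mathrm{Sp}}(W)$.

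For a lattice $\Lambda\subset W$ with $\mathfrak p\Lambda\subset\Lambda^\sharp\subset\Lambda$, and for $v\in W$, put
$$\mathcal S(v+\Lambda)=\{f\in\mathcal S: T(\lambda)f=\psi(\langle v,\lambda\rangle)f\ \text{ for all }\lambda\in\Lambda^\sharp\}.$$
The space $\mathcal S(\Lambda)$ is $S(\Lambda/\Lambda^\sharp)$. If $g\Lambda=\Lambda$, let $\omega_\Lambda(g)$ be the operator over $g$ that acts on $\mathcal S(\Lambda)$ by $\omega_{\Lambda/\Lambda^\sharp}(g)$. This is the splitting given by the generalized lattice model. It respects orthogonal sums and has the following four properties.

**(W1)** *On a pro-$p$ group, $\omega_\Lambda$ does not depend on the stable lattice $\Lambda$.*

The stabilizer of $\Lambda$ has no nontrivial characters, since it is generated by root subgroups, which consist of commutators when $p>3$. So $\omega_\Lambda$ takes values in $\mathrm{Mp}(W)$. A pro-$p$ group has only one splitting into a twofold cover. We call this splitting *canonical*.

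**(W2)** *Suppose that $g$ preserves $\Lambda$ and a polarization $W=Y\oplus Y'$ that splits $\Lambda$. Then, on $C_c^\infty(Y)$,*
$$\omega_\Lambda(g)f=\chi\big(\det g\,|\,(\Lambda\cap Y)/(\Lambda^\sharp\cap Y)\big)\,f\circ g^{-1}.$$

Indeed, $\mathcal S(\Lambda)$ is the space of functions on this finite quotient.

**(W3)** *An operator over $g$ maps $\mathcal S(v+\Lambda)$ onto $\mathcal S(gv+g\Lambda)$. Disjoint cosets $v+\Lambda$ and $v'+\Lambda'$ give orthogonal subspaces.*

The first claim is immediate. For the second, $v-v'\notin\Lambda+\Lambda'$, so $\Lambda^\sharp\cap\Lambda'^\sharp$ acts on the two subspaces by different characters.

**(W4)** *Identify $\mathcal S(\Lambda)$ with $\mathcal S(v+\Lambda)$ by $T(-v)$. If $g$ preserves $v+\Lambda$, then $\omega_\Lambda(g)$ acts on this space by*
$$\psi(\tfrac12\langle gv,v\rangle)\,T(v-gv)\,\omega_{\Lambda/\Lambda^\sharp}(g).$$

This follows from $T(v)\omega_\Lambda(g)T(-v)=T(v)T(-gv)\omega_\Lambda(g)$.

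The splitting $\xi_{x,x'}$ of [LM] is $\omega_{W_0}$ restricted to $G_x\times G'_{x'}$. We write it simply as $\omega$.

### 2.3. Supercuspidal data

A *datum* for $G$ is a tuple $\Sigma=(x,\Gamma,\phi,\rho)$ as follows.

- $\Gamma\in\mathfrak g$ is semisimple and splits over a tame extension. The nonzero eigenvalues of $\Gamma$ and of $\operatorname{ad}\Gamma$ have negative valuation.
- The identity component of $G^0=Z_G(\Gamma)$ has anisotropic centre, and $x$ is a vertex of its building.
- $\phi$ is a character of $G^0_x$ with $\phi(\exp X)=\psi(B(X,\Gamma))$ for $X\in\mathfrak g^0_{0+}$.
- $\rho$ is an irreducible cuspidal representation of $G^0_x/G^0_{x,0+}$.

These are the data of [Ki, LM]. As in [LM, §5], we take the representative of an equivalence class for which $\Gamma$ vanishes on the depth zero block. Also as in [LM], the stabilizer of an isotropic line always counts as a proper parabolic subgroup, so $O(1,1)$ has no cuspidal representations.

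Since $x$ lies in the building of $G^0$, after a tame extension of scalars the filtration of $V$ is split by the eigenspaces of $\Gamma$. Thus every decomposition obtained by grouping eigenvalues respects the filtrations, and filtration estimates can be checked on eigenspaces. We use this throughout.

For $r>0$, let $\mathfrak g[r]$ be the part of $\mathfrak g$ on which the eigenvalues of $\operatorname{ad}\Gamma$ have valuation $-r$. The form $B([X_1,X_2],\Gamma)$ makes
$$\mathbf k=\bigoplus_{r>0}\operatorname{gr}_{r/2}\mathfrak g[r]$$
a symplectic space. Yu's group $K$ is topologically generated by $G^0_x$ and the elements $\exp X$ with $X\in\mathfrak g[r]_{r/2}$. His representation $\eta$ of $K$ acts on $\rho\otimes S(\mathbf k)$ by
$$\eta(h)=\phi(h)\rho(h)\otimes\omega_{\mathbf k}(h)\quad(h\in G^0_x),\qquad \eta(\exp X)=1\otimes T(\bar X).\tag{2}$$
This is the definition of [Y, §4], in the form of [LM, Appendix A.2], evaluated on generators. There, $\mathfrak g[r_i]$ is the orthogonal complement of $\mathfrak g^i$ in $\mathfrak g^{i+1}$. The scalar factors in that definition equal $1$ at $\exp X$ because $X\perp\mathfrak g^0$. By (2), $\eta$ is irreducible.

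Let $\xi$ be a splitting over $K$ that is canonical on pro-$p$ subgroups. It turns $\eta$ into a genuine representation of $\widetilde K$. Denote its compact induction to $\widetilde G$ by $\pi(\Sigma,\xi)$.

### 2.4. Lifts of data

Write $V=N\oplus R$, where $N=\ker\Gamma$ and $R=\operatorname{im}\Gamma$. Decompose $R=\bigoplus_{r>0}R(r)$, where the eigenvalues of $\Gamma$ on $R(r)$ have valuation $-r$. Then
$$G^0_x=(G^0_x\cap U(R))\times U(N)_x,\qquad \phi\otimes\rho=\tau\boxtimes\rho_N.$$
Put $\nu=\frac12\operatorname{val}(\varpi_D)$. On $N$, the conditions on $x$ and on the centre say that the jumps lie in $\nu\mathbb Z$ and that neither *residual space* $\operatorname{gr}_0N$, $\operatorname{gr}_\nu N$ is a split orthogonal plane. Then $\rho_N$ is a cuspidal representation of the product of their isometry groups.

A datum $\Sigma'=(x',-\Gamma',\phi',\rho')$ for $G'$ is a *lift* of $\Sigma$ if there is an isomorphism $w_1:R\to R'$ with the following properties.

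- **(L1)** $w_1^*w_1=\Gamma$, $\ w_1w_1^*=\Gamma'$, and $R'(r)_t=w_1R(r)_{t+r/2}$.
- **(L2)** Conjugation by $w_1$ carries $\tau^\vee$ to $\tau'$.
- **(L3)** $\rho_N\boxtimes\rho'_{N'}$ occurs in $\omega_{\mathbf n}$, where $\mathbf n=\operatorname{gr}_0\operatorname{Hom}_D(N,N')$.

The space $\mathbf n$ is the sum of the symplectic spaces of two finite dual pairs, one for each residual space.

These conditions express the relation $[\Sigma']=\vartheta_{V,\mathcal T'}([\Sigma])$ of [LM, §5], where $\mathcal T'$ is the Witt tower of $V'$. There the cuspidal partner $\rho'_{N'}$ is described as the first occurrence of $\rho_N$. The two descriptions agree when first occurrence is normalized as in Fact 2 below. For finite orthogonal groups this normalization involves a power of $\chi\circ\det$, which we track in §6.

**Theorem (Loke–Ma).** *Let $n=\dim_DV$ and assume $p\ge\max\{4n+9,\ e_D(2n+4)+2\}$.*

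*(i) If $\Sigma'$ is a lift of $\Sigma$, then $\theta_{V,V'}\big(\pi(\Sigma,\xi_{x,x'})\big)=\pi(\Sigma',\xi_{x,x'})$.*

*(ii) Let $\pi,\pi'$ be irreducible genuine supercuspidal representations with $\theta_{V,V'}(\pi)=\pi'$. Then $\pi=\pi(\Sigma,\xi_{x,x'})$ and $\pi'=\pi(\Sigma',\xi_{x,x'})$ for some datum $\Sigma$ and some lift $\Sigma'$ of it.*

The bound on $p$ is that of [LM, Corollary 3.2].

### 2.5. Quoted results

The following inputs are also used in [LM].

**Fact 1** ([Y], [F1, Theorem 3.1], [Ki], [F2]). For connected classical groups of the sizes considered here, $\operatorname{c-Ind}_K^G\eta$ is irreducible and supercuspidal. Every irreducible supercuspidal representation has this form.

The appendix gives the routine extension to orthogonal groups and covers: $\pi(\Sigma,\xi)$ is always irreducible and supercuspidal, and these representations exhaust the genuine supercuspidals if $\widetilde G$ splits. The cover splits unless $G$ is symplectic and $\dim V'$ is odd [Ku2].

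**Fact 2** ([Ku1], [MVW, Chapter 3, IV]). Work over $F$ or over a finite field of odd characteristic. Let $V'_{\rm an}\oplus Y\oplus Y^*$ run through a Witt tower. Let $\widetilde G$ (in the finite case, $G$) act on the mixed model
$$\mathcal S_{\rm an}\otimes C_c^\infty(\operatorname{Hom}(V,Y))$$
by the Weil representation on the first factor and linearly on the second. This identifies the covers along the tower. An irreducible cuspidal representation occurs whenever $\dim Y\ge\dim V$. Its lift is nonzero and cuspidal for exactly one value of $\dim Y$, the least for which it occurs. That lift is irreducible.

**Fact 3** (Kudla–Rallis; see [SZ]). Let $V$ be symplectic of dimension $n$. An irreducible genuine supercuspidal representation of its metaplectic group has a nonzero lift to some quadratic space of odd dimension at most $n+1$.

Anisotropic spaces have dimension at most $4$. So, by Fact 2, all Hermitian spaces that occur below have dimension $m\le2n+4$. Since $p$ is odd, the hypothesis gives $p-2>e_Dm$. Consequently, on such a space,
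$$X\in\operatorname{End}_{0+}\quad\Longrightarrow\quad X^{k-2}/k!\in\operatorname{End}_{0+}\quad(k\ge3).\tag{3}$$
Indeed, a product of $e_Dm$ elements of $\operatorname{End}_{0+}$ lies in $p\operatorname{End}_0$. If $j=v_p(k!)\ge1$, then $k-2\ge j(p-1)-1>je_Dm$.

## 3. The leading term

In §§3–5, fix a datum $\Sigma$ and a lift $\Sigma'$.

Fix a uniformizer $\varpi$ of $F$. Every nonzero $a$ in the maximal tame extension of $F$ is uniquely $\hat a(1+b)$, where $\operatorname{val}(b)>0$ and some prime-to-$p$ power of $\hat a$ lies in $\varpi^{\mathbb Z}$. Put $\hat0=0$. The map $a\mapsto\hat a$ is odd and Galois equivariant, and
$$\hat a\ne\hat b\quad\Longrightarrow\quad \operatorname{val}(\hat a-\hat b)=\min(\operatorname{val}a,\operatorname{val}b)<\operatorname{val}\big((a-b)-(\hat a-\hat b)\big).\tag{4}$$

Let $\gamma$ act by $\hat a$ on the $a$-eigenspace of $\Gamma$. It is an odd polynomial in $\Gamma$ over $F$, so $\gamma\in\mathfrak g$. Define $\gamma'$ from $\Gamma'$ in the same way. Put
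$$w=w_1(\gamma\Gamma^{-1})^{1/2}\ \text{ on }R,\qquad w=0\ \text{ on }N,$$
using the square root whose eigenvalues are congruent to $1$. This root is an even polynomial in $\Gamma$, so it is self-adjoint. It also preserves the filtration. Therefore
$$w^*w=\gamma,\qquad ww^*=\gamma',\qquad R'(r)_t=wR(r)_{t+r/2}.$$

Let $C=\bigoplus_rC(r)$ be the centralizer of $\gamma$ in $\operatorname{End}_D(R)$. Let $C^+$ and $C^-$ be its self-adjoint and skew-adjoint parts. Define
$$I=\gamma^{-1}C_0=\bigoplus_rC(r)_r,\qquad L=\{l\in C_0:l^*l=1\},\qquad L_1=L\cap(1+I).$$
Here $I\subset C_{0+}$ is a $*$-stable ideal of $C_0$. We view $L$ as a subgroup of $G_x$ acting trivially on $N$. The formula $\psi_\gamma(l)=\psi(B(l-1,\gamma))$ defines a character of $L_1$.

Because $w^*w$ is central in $C$, the map $\alpha(c)=wcw^{-1}$ is an isomorphism of filtered algebras *with involution* from $C$ to its primed analogue. It sends $\Gamma$ to $\Gamma'$. On the centralizer of $\Gamma$, it agrees with conjugation by $w_1$.

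Put $\mathfrak m=[\gamma,\mathfrak g]$, so that $\mathfrak g=C^-\oplus\mathfrak u(N)\oplus\mathfrak m$. This gives $\mathfrak g[r]=C^-[r]\oplus\mathfrak m[r]$ and a corresponding orthogonal decomposition $\mathbf k=\mathbf c\oplus\mathbf m$. Here
$$\mathbf m=\mathfrak j/\mathfrak j_+,\qquad \mathfrak j=\bigoplus_r\mathfrak m[r]_{r/2},\qquad \mathfrak j_+=\bigoplus_r\mathfrak m[r]_{(r/2)+}.$$
By (4), replacing $\Gamma$ by $\gamma$ changes neither $\mathfrak m[r]$ nor the form on $\mathbf m$. So all of $L$ acts symplectically on $\mathbf m$. Also $\operatorname{ad}\gamma$ maps $\mathfrak m[r]_t$ onto $\mathfrak m[r]_{t-r}$. Hence $\mathfrak j^\sharp=\mathfrak j_+$ for the form $B([X_1,X_2],\gamma)$ on $\mathfrak m$. The same holds on the primed side, with $-\gamma'$.

Put
$$\mathcal E=S(\mathbf m)\otimes S(\mathbf m')\otimes S(\mathbf n).$$
By (L3), it contains the nonzero subspace $\mathcal E_1=S(\mathbf m)\otimes S(\mathbf m')\otimes(\rho_N\boxtimes\rho'_{N'})$.

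**Lemma 1.** *There are a group $Q$ with $L_1\subset Q\subset L$, and a nonzero finite-dimensional representation $(\sigma,E)$ of $Q$ on which $L_1$ acts by $\psi_\gamma$, with the following property. The space of $\eta\boxtimes\eta'$ is $\operatorname{End}(E)\otimes\mathcal E_1$, and the following topological generators of $K\times K'$ act as shown.*

| Generator | Image of $a\otimes f$ |
|---|---|
| $q\in Q$ | $\sigma(q)a\otimes\omega_{\mathbf m}(q)f$ |
| $\alpha(q)$, for $q\in Q$ | $a\sigma(q)^{-1}\otimes\omega_{\mathbf m'}(\alpha(q))f$ |
| $h\in U(N)_x\times U(N')_{x'}$ | $a\otimes\omega_{\mathbf m\oplus\mathbf m'\oplus\mathbf n}(h)f$ |
| $\exp X$, for $X$ in $\mathfrak m[r]_{r/2}$ or $\mathfrak m'[r]_{r/2}$ | $a\otimes T(\bar X)f$ |

*Proof.* Let $Q$ be the closed group generated by $G^0_x\cap U(R)$ and the elements $\exp X$ with $X\in C^-[r]_{r/2}$. The latter act trivially on $\mathbf m$. Put $E=\tau\otimes S(\mathbf c)$. By (2), each generator $q$ of $Q$ acts on $E\otimes S(\mathbf m)\otimes\rho_N$ by an operator of the form $\sigma(q)\otimes\omega_{\mathbf m}(q)\otimes1$. Hence every $q\in Q$ does, and $\sigma$ is a representation.

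The group $L_1$ is topologically generated by the $\exp X$ with $X$ in $I\cap\mathfrak g^0$ or in some $I\cap C^-[r]$. For these, $\psi_\gamma(\exp X)=\psi(B(X,\gamma))$ by (3). In the first case,
$$\sigma(\exp X)=\psi(B(X,\Gamma))=\psi(B(X,\gamma)).$$
In the second case $X\in C^-[r]_{r+}$, because $C^-[r]$ has components only in blocks $C(r')$ with $r'>r$. So $\sigma(\exp X)=1$, and also $B(X,\gamma)=0$. Thus $L_1\subset Q$, and $L_1$ acts by $\psi_\gamma$.

On the primed side the construction gives the group $\alpha(Q)$. The map $\alpha:\mathbf c\to\mathbf c'$ negates the form. By (L2) and (2), the primed representation composed with $\alpha$ is therefore $\sigma^\vee$. Identify $E\otimes E^\vee$ with $\operatorname{End}(E)$. The table is now (2). ∎

We use nothing further about $Q$ and $\sigma$.

## 4. A lattice coset that carries $\mathcal E$

The operator $\delta(u)=\gamma'u-u\gamma$ is a semisimple element of $\mathfrak{sp}(W)$. Its kernel is $wC\oplus W^N$, where $W^N=\operatorname{Hom}_D(N,N')$. Put $W^{\mathfrak m}=\delta W$. Then
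$$W=wC\oplus W^N\oplus W^{\mathfrak m}$$
is an orthogonal decomposition that respects the filtration.

**Lemma 2.** *The map $\iota(X,X')=wX-X'w$ is a symplectic isomorphism $\mathfrak m\oplus\mathfrak m'\to W^{\mathfrak m}$. It carries $\mathfrak j\oplus\mathfrak j'$ onto $W_0^{\mathfrak m}$, and $\mathfrak j_+\oplus\mathfrak j'_+$ onto $W^{\mathfrak m}_{0+}$.*

*Proof.* We have $\iota(Z)=-Zw$ and $\langle Z_1w,Z_2w\rangle=\frac12\langle[Z_1,Z_2]w,w\rangle$. By (1), $\iota$ preserves the forms, so it is injective on $\mathfrak m\oplus\mathfrak m'$. On all of $\mathfrak g\oplus\mathfrak g'$, direct multiplication gives
$$\iota\circ\operatorname{ad}(\gamma,\gamma')=\delta\circ\iota,\qquad \iota(w^*u+u^*w,\ uw^*+wu^*)=\delta(u).$$
So $\iota(\mathfrak m\oplus\mathfrak m')$ lies between $\delta^2W$ and $\delta W$. Both equal $W^{\mathfrak m}$.

By (4), elements of $\mathfrak m[r]$ and $\mathfrak m'[r]$ involve only eigenspaces with eigenvalues of valuation at least $-r$. On these, $w$ lowers the filtration by at most $r/2$. Hence
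$$\iota(\mathfrak j\oplus\mathfrak j')\subset W^{\mathfrak m}_0,\qquad \iota(\mathfrak j_+\oplus\mathfrak j'_+)\subset W^{\mathfrak m}_{0+}.$$
Taking duals gives the reverse inclusions. ∎

On $wC$ the form is $\langle wc,wc'\rangle=\operatorname{tr}(\gamma c^*c')$. Since $\gamma$ is central and skew, $wC^+$ and $wC^-$ are complementary Lagrangians. The lattice
$$w(C^+_{0+}\oplus\gamma^{-1}C_0^+)=w(C^+_{0+}+I)$$
is self-dual in $wC$, because $C_0^+$ and $C^+_{0+}$ are dual under the trace form. Define
$$\Lambda=w(C^+_{0+}+I)\oplus W^N_0\oplus W^{\mathfrak m}_0.\tag{5}$$
Its dual is $w(C^+_{0+}+I)\oplus W^N_{0+}\oplus W^{\mathfrak m}_{0+}$. Lemma 2 and (W4) give identifications
$$\Lambda/\Lambda^\sharp=\mathbf m\oplus\mathbf m'\oplus\mathbf n,\qquad \mathcal S(w+\Lambda)=\mathcal E.\tag{6}$$

The next lemma will show that changing the lattice from $W_0$ to $\Lambda$ introduces no sign.

**Lemma 3.** *For $l\in L$ and $r>0$, the determinant of $\operatorname{Ad}l$ on $\operatorname{gr}_{r/2}C(r)^-$ is a square in $\mathfrak f^\times$.*

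*Proof.* Put $\mathbf A=\operatorname{gr}_0C(r)$ and $\mathbf M=\operatorname{gr}_{r/2}C(r)=\mathbf M^+\oplus\mathbf M^-$. For $u\in\mathbf A^\times$, let $\Delta^\pm(u)$ be the determinant over $\mathfrak f$ of $c\mapsto ucu^*$ on $\mathbf M^\pm$. These are multiplicative in $u$. Regard $l$ as an element of $\mathbf A$. We must show that $\Delta^-(l)$ is a square.

The pairing $\operatorname{tr}(\gamma cc')$ makes $\mathbf M^+$ dual to $\mathbf M^-$, so $\Delta^+(u)=\Delta^-(u^*)$. Right multiplication by $u^*$ on $\mathbf M$ is conjugate, by $*$, to left multiplication by $u$. So $\Delta^+(u)\Delta^-(u)$ is a square. Therefore $\Delta^-\big(u(u^*)^{-1}\big)$ is a square.

If $u=1+l$ is invertible, then $l=u(u^*)^{-1}$ and we are done. In general, let $e\in\mathfrak f[l]$ be the idempotent for the generalized eigenvalue $-1$. It is self-adjoint because $l^*=l^{-1}$. Then $l=(1-2e)l_1$, where $l_1$ is unitary and $1+l_1$ is invertible. It remains to treat $1-2e$.

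The $(-1)$-eigenspace of $\operatorname{Ad}(1-2e)$ on $\mathbf M^-$ is isomorphic to $e\mathbf M(1-e)$, through $c\mapsto c-c^*$. This space is an orthogonal summand of $\mathbf M$ for the symplectic form $\operatorname{tr}(\gamma c^*c')$. So it has even dimension, and $\Delta^-(1-2e)=1$. ∎

**Proposition 4.** *Regard $\mathcal E$ as a subspace of $\mathcal S$ by (6).*

*(a) If $h=(l,\alpha(l))$ with $l\in L$, or if $h\in U(N)_x\times U(N')_{x'}$, then $\omega(h)$ acts on $\mathcal E$ by $\omega_{\mathbf m\oplus\mathbf m'\oplus\mathbf n}(h)$.*

*(b) If $X\in\mathfrak j$ or $X\in\mathfrak j'$, then $\omega(\exp X)$ acts on $\mathcal E$ by $T(\bar X)$.*

*(c) If $l\in L_1$, then $\omega(l)$ acts on $\mathcal E$ by $\psi_\gamma(l)$.*

*(d) If $l\in L\setminus L_1$, then $\omega(l)\mathcal E$ is orthogonal to $\mathcal E$.*

*Proof.* (a) The element $h$ fixes $w$, preserves $\Lambda$, and commutes with $\iota$. By (W4), the assertion holds for $\omega_\Lambda(h)$. The lattices $\Lambda$ and $W_0$ differ only in the summand $wC$. There, both are split by the $h$-stable polarization $wC^-\oplus wC^+$. The first is self-dual, and the second is $\bigoplus_r wC(r)_{r/2}$. On $wC$, the element $h$ acts either trivially or by $wc\mapsto wlcl^{-1}$. By (W2) and Lemma 3, $\omega(h)=\omega_\Lambda(h)$.

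(b) Let $Z$ be the operator of $X$ on $W$. It strictly raises the filtration, and $Zw\in W_0^{\mathfrak m}$. Since $wc=\alpha(c)w$, it follows that $Z(wC_{0+})\subset W^{\mathfrak m}_{0+}\subset\Lambda^\sharp$. The first summand of (5) lies in $wC_{0+}$, and the other two lie in $W_0$. As $\langle Zu,v\rangle$ is symmetric in $u,v$, we obtain
$$Z\Lambda\subset W_{0+},\qquad \langle Z\Lambda,\Lambda\rangle\subset\mathfrak p.$$
By (3), $g=\exp X$ acts as $1+Z+Z(\frac12+P)Z$, where $P$ strictly raises the filtration. For $v\in\mathfrak ow+\Lambda$ and $\lambda\in\Lambda$,
$$\langle Z(\tfrac12+P)Zv,\lambda\rangle=-\langle(\tfrac12+P)Zv,Z\lambda\rangle\in\langle W_0,W_{0+}\rangle\subset\mathfrak p.$$
Hence $(g-1)\Lambda\subset\Lambda^\sharp$ and $w-gw\in\iota(X)+\Lambda^\sharp$. Finally, $Zw\perp w$ gives
$$\langle gw,w\rangle=-\langle PZw,Zw\rangle\in\mathfrak p.$$
Now apply (W1) and (W4).

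(c) We have $(\mathfrak ow+\Lambda)I\subset wI+W^{\mathfrak m}_{0+}\subset\Lambda^\sharp$. By (W1) and (W4), $\omega(l)$ acts by the scalar
$$\psi(\tfrac12\langle wl^{-1},w\rangle)=\psi(B(l,\gamma)).$$
This equals $\psi_\gamma(l)$ because $\operatorname{tr}\gamma=0$.

(d) By (W3), it suffices to show that $w+\Lambda$ and $(w+\Lambda)l^{-1}$ are disjoint. If they meet, the components in $wC$ give $a=bl^{-1}$ with $a,b\in1+C^+_{0+}+I$. In $C_0/I$ both $a$ and $b$ are self-adjoint, so there
$$a^2=aa^*=bb^*=b^2.$$
Squaring is injective on the finite $p$-group $1+C_{0+}/I$. Hence $a\equiv b\pmod I$, and $l\in L_1$. ∎

## 5. Proof of (i)

Define $\Phi:\operatorname{End}(E)\otimes\mathcal E_1\to\mathcal S$ by
$$\boxed{\ \Phi(a\otimes f)=\sum_{l\in Q/L_1}\operatorname{Tr}\big(\sigma(l)^{-1}a\big)\;\omega(l)\,\omega_{\mathbf m}(l)^{-1}f.\ }\tag{7}$$
Each term depends only on the coset $lL_1$. This follows from Proposition 4(c), since $L_1$ acts by $\psi_\gamma$ in $\sigma$ and trivially on $\mathbf m$. By Proposition 4(d), the orthogonal projection of $\Phi(1\otimes f)$ to $\mathcal E$ is $(\dim E)f$. So $\Phi\ne0$.

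We check equivariance on the generators in Lemma 1.

- For $q\in Q$, replacing $l$ by $q^{-1}l$ gives
$$\omega(q)\Phi(a\otimes f)=\Phi\big(\sigma(q)a\otimes\omega_{\mathbf m}(q)f\big).$$
- For $\alpha(q)$, write $\omega(\alpha(q))\,\omega(l)=\omega(lq^{-1})\,\omega(q,\alpha(q))$. Apply Proposition 4(a) and replace $l$ by $lq$. This gives
$$\omega(\alpha(q))\Phi(a\otimes f)=\Phi\big(a\sigma(q)^{-1}\otimes\omega_{\mathbf m'}(\alpha(q))f\big).$$
- Elements of $U(N)_x\times U(N')_{x'}$ and of $\exp\mathfrak j'$ commute with $L$. For them, equivariance follows directly from Proposition 4(a) and (b).
- For $X\in\mathfrak j$, Proposition 4(b) gives
$$\omega(\exp X)\,\omega(l)\,\omega_{\mathbf m}(l)^{-1}f=\omega(l)\,T(\overline{l^{-1}Xl})\,\omega_{\mathbf m}(l)^{-1}f=\omega(l)\,\omega_{\mathbf m}(l)^{-1}T(\bar X)f.$$

Thus $\Phi$ is a nonzero $K\times K'$-map from $\eta\boxtimes\eta'$ to $\mathcal S$. Frobenius reciprocity gives a nonzero map
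$$\pi(\Sigma,\xi_{x,x'})\boxtimes\pi(\Sigma',\xi_{x,x'})\longrightarrow\mathcal S.$$
Its source is irreducible and supercuspidal, and $G\times G'$ has compact centre. So the source is a direct summand of $\mathcal S$, and hence a quotient. This proves (i). ∎

## 6. Proof of (ii)

First suppose that $\pi=\pi(\Sigma_1,\xi)$ for some datum $\Sigma_1=(x,\Gamma,\phi,\rho_1)$. This is automatic when $\widetilde G$ splits. We construct a lift in the Witt tower of $V'$. The point needing care is that $\xi_{x,x'}$ depends on $x'$.

Let $R'$ be the space $R$ with the form $\langle v_1,\Gamma v_2\rangle_V$, and let $w_1:R\to R'$ be the identity. Then $w_1^*w_1=\Gamma$, and (L1) defines $\Gamma'$ and a self-dual filtration on $R'$. Let $N'_{\rm an}$ be the anisotropic space for which $R'\oplus N'_{\rm an}$ is Witt equivalent to $V'$. It has a unique self-dual lattice function, and its residual spaces are anisotropic.

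For a $D$-space $Y$ with a lattice function whose jumps lie in $\nu\mathbb Z$, put
$$N'_Y=N'_{\rm an}\oplus Y\oplus Y^*,\qquad V'_Y=R'\oplus N'_Y.$$
Give $Y^*$ the dual filtration, and let $x'_Y$ be the resulting point of the building. Let $\xi_Y$ be the restriction of $\xi_{x,x'_Y}$ to $G_x$, and write $\xi_0$ when $Y=0$.

The splittings $\xi$ and $\xi_0$ differ on $K$ by a character of its quotient $G^0_x/G^0_{x,0+}$. After twisting $\rho_1$, we may assume $\xi=\xi_0$. With the covers identified as in Fact 2, property (W2) gives
$$\xi_Y=\varepsilon_Y\,\xi_0,\qquad \varepsilon_Y(g)=\chi\big(\det g\,|\operatorname{gr}_0\operatorname{Hom}_D(V,Y)\big).\tag{8}$$

As $Y$ varies, the two residual spaces of $N'_Y$ run independently through two finite Witt towers. Put $\mathbf n_Y=\operatorname{gr}_0\operatorname{Hom}_D(N,N'_Y)$. By the finite Schrödinger formula in §2.2, the action of $U(N)_x$ prescribed in Fact 2 is $\varepsilon_Y\otimes\omega_{\mathbf n_Y}$, with the same character as in (8).

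Apply Fact 2 to both finite towers. We obtain $Y$, with $\dim Y\le\dim N$, and an irreducible cuspidal representation $\rho'_{N'}$ such that
$$(\varepsilon_Y\otimes\rho_{1,N})\boxtimes\rho'_{N'}\subset\omega_{\mathbf n_Y}.$$
By cuspidality, neither residual space of $N'_Y$ is a split orthogonal plane.

Put $\Sigma=(x,\Gamma,\phi,\varepsilon_Y\otimes\rho_1)$. By (8), $\pi=\pi(\Sigma,\xi_Y)$. Define a datum $\Sigma'$ on $V'_Y$, with point $x'_Y$ and element $-\Gamma'$, by using (L2) on $R'$ and $\rho'_{N'}$ on $N'_Y$. It is a lift of $\Sigma$, and $\dim V'_Y\le2n+4$.

By (i), the lift of $\pi$ to $V'_Y$ is the supercuspidal representation $\pi(\Sigma',\xi_{x,x'_Y})$. By Fact 2, only one space in the tower gives a supercuspidal lift. Hence $V'_Y\cong V'$, and this representation is $\pi'$.

It remains to show that $\pi$ comes from a datum when $G$ is symplectic and $\dim V'$ is odd. As in [LM], we use Fact 3. Together with Fact 2, it shows that $\pi$ corresponds to a supercuspidal representation $\pi^\flat$ for a quadratic space $V^\flat$ of odd dimension at most $n+1$. The cover of $O(V^\flat)$ splits. So the argument above applies to the pair $(\pi^\flat,\pi)$, and it involves only spaces of dimension at most $2n+2$. It expresses $\pi$ as $\pi(\Sigma_1,\xi)$.

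The covers of $G$ defined by $V^\flat$ and by $V'$ both come from the metaplectic twofold cover of $G$. They therefore have the same canonical splittings over pro-$p$ subgroups. We are now in the case already treated. This proves (ii). ∎

## Appendix. Fact 1 for covers and orthogonal groups

The statement of the theorem presupposes this extension; compare [LM, §§3.4–3.5]. We include a proof to be independent of [LM].

**Split covers.** Suppose $\beta$ splits $\widetilde G$. Compose $\beta$ with the character whose kernel is $\mathrm{Mp}(W)$. The result has finite order, since the abelianization of $G$ is compact. After twisting $\beta$ by a character of odd order, we may assume that this order is a power of $2$. Then $\beta$ is canonical on pro-$p$ subgroups. So irreducibility and exhaustion for $\widetilde G$ reduce to the same statements for $G$.

**Irreducibility.** Exclude for now the case where $G=O(V)$ and $N=0$. We follow the proof of [F1, Theorem 3.1], which needs only pro-$p$ subgroups. It suffices to show that every $g$ intertwining the inducing representation lies in $K$.

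Canonical splittings commute with conjugation. So there is a nonzero operator from ${}^g\eta$ to $\eta$ that is equivariant for every pro-$p$ subgroup of $K\cap gKg^{-1}$. We may assume that $g$ lies in the identity component, since in the orthogonal case $K$ contains a reflection.

Let $K_+$ be the closed subgroup generated by $G^0_{x,0+}$ and the sets $\exp\mathfrak g[r]_{(r/2)+}$. It acts in $\eta$ by a character. Yu's intertwining theorem [Y, §4 and Theorem 9.4] says that an element intertwining this character lies in $KG^0K$. So we may assume $g\in G^0$.

Suppose that $y=gx\ne x$. Choose an apartment of $G^0$ containing $x$ and $y$. The vector $y-x$ grades $\mathbf k$. Let $J$ be generated by the root subgroups of $G^0_x$ that are positive on $y-x$. Then $J\subset G^0_{y,0+}$. Since $x$ is a vertex, $J$ maps onto the unipotent radical of a proper parabolic subgroup of the finite quotient at $x$. It is generated by commutators in $G^0_x\cap G^0_y$, so $\phi$ and ${}^g\phi$ are trivial on it.

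By (2), both $J$ and the elements $\exp X$, for $X\in\mathfrak g[r]_{r/2}$ of positive weight, act trivially in ${}^g\eta$. So $\rho\otimes S(\mathbf k)^{\mathbf k_{>0}}$ has a nonzero $J$-fixed vector. The pro-$p$ group $J$ acts trivially on $\mathbf k_{\ge0}/\mathbf k_{>0}$. By the mixed model [G], it acts trivially on $S(\mathbf k)^{\mathbf k_{>0}}$. Hence $\rho^J\ne0$, contradicting cuspidality. Thus $g\in G^0_x\subset K$.

Now let $G=O(V)$ and $N=0$. Then $K\subset SO(V)$, and by Fact 1 our representation is induced from an irreducible representation of $SO(V)$. If it were reducible, that representation would be isomorphic to its conjugate by a reflection. By [HM, Theorem 6.7], data giving isomorphic representations have conjugate pairs $(G^0_x,\phi\otimes\rho)$. So some $g$ of determinant $-1$ would normalize this pair.

Then $g\Gamma g^{-1}-\Gamma$ is central in $\mathfrak g^0$ and lies in $\mathfrak g_0$. Hence $g\Gamma g^{-1}$ and $\Gamma$ have the same leading term, and $g$ commutes with $\gamma$. So $g$ preserves the symplectic form $\langle v_1,\gamma v_2\rangle_V$. This forces $\det g=1$, a contradiction.

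**Exhaustion for $O(V)$.** By Fact 1, an irreducible supercuspidal representation of $O(V)$ contains a representation $\eta^\circ$ of $K\cap SO(V)$ attached to a datum $(x,\Gamma,\phi,\rho^\circ)$ for $SO(V)$. We may take $\phi$ trivial on the factor belonging to $N$, so that it extends to $G^0_x$. Our representation then contains an irreducible constituent of $\operatorname{Ind}_{K\cap SO(V)}^K\eta^\circ$. Every such constituent has the form (2), with $\rho$ a constituent of the induction of $\rho^\circ$. Frobenius reciprocity and irreducibility finish the proof. ∎
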